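\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{s}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
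\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Implosion in topological models]{Implosion in multi-dimensional topological\\ Euler alignment systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multi-dimensional Euler alignment system with the topological diffusion of Shvydkoy and Tadmor is not globally well-posed in general. Let $0<\al<2$ be the order of the diffusion and $\tau$ the topological exponent. If $\tau>\min\{n\al,n+\al-1\}$, then a smooth flock of constant initial density can implode in finite time while staying away from vacuum. This covers the whole flocking range $\tau\geq n$ when $\al<1$, and every $\al$ when $\tau\geq n+1$. It includes parameters for which the corresponding one-dimensional system is globally regular. The threshold $\tau=n+\al-1$ is sharp for concentration at a point. Above it, the mass of a ball at the singular time can be an arbitrarily small power of the radius. Below it, a three-point Lyapunov functional bounds this mass by a fixed power, for all solutions and uniformly in time.
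\end{abstract}

\maketitle

\section{Introduction}

A basic question about hydrodynamic models of collective motion is whether alignment alone, with no pressure, can keep a crowd from collapsing. For the dynamics of Cucker and Smale \cite{CS} the answer depends on how strongly close neighbors communicate. Bounded kernels allow singularities \cite{CCTT,CT}. Strongly singular kernels act as a fractional diffusion, and on the circle they keep every smooth non-vacuous solution smooth forever \cite{DKRT,ST1,ST3}.

We consider the Euler alignment system on $\T^n=(\R/2\pi\mathbb{Z})^n$, $n\geq2$,
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+\n\cdot(\rho u)&=0,\\
u_t+u\cdot\n u&=p.v.\int_{\T^n}\phi(x,y)(u(y)-u(x))\rho(y)\dd y,
\end{aligned}\right.
\end{equation}
with the topological kernel of Shvydkoy and Tadmor \cite{STtopo},
\begin{equation}\label{e:kernel}
\phi(x,y)=\frac{h(x-y)}{|x-y|^{n+\al-\tau}\,d^{\tau}(x,y)},\qquad d(x,y)=\Big(\int_{\Omega(x,y)}\rho(\xi,t)\dd\xi\Big)^{1/n}.
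\end{equation}
Here $0<\al<2$ and $\tau\geq0$. The cutoff $h\geq0$ is smooth, radial, supported in $|z|\leq r_0<\pi$, and bounded below by a positive constant for $|z|\leq r_0/2$. The communication domain is
\[
\Omega(x,x+z)=x+|z|O_z\Omega_0,\qquad O_z\in O(n),\quad O_ze_1=z/|z|.
\]
As in \cite{STtopo,RS}, $\Omega_0$ is a Lipschitz domain, smooth except for conical tips of opening $<\pi$ at $0$ and $e_1$, and contained in the ball with diameter $[0,e_1]$. We take it to be a body of revolution about the $e_1$-axis with $\Omega_0=e_1-\Omega_0$. Then $\phi$ is symmetric and does not depend on the choice of $O_z$.

The factor $d^{-\tau}$ strengthens communication across thin parts of the crowd. For $\tau\geq n$ it forces smooth solutions to align as long as $\rho\gtrsim1/(1+t)$, see \cite{STtopo}. This makes it important to know whether solutions remain smooth. In dimension one they do for $\tau\leq\al$ \cite{STtopo,RS}, owing to an extra conservation law; see also \cite{LP} for regular and purely topological protocols. In higher dimensions, Reynolds and Shvydkoy \cite{RS} proved local well-posedness. Lear, Reynolds and Shvydkoy \cite{LRS} then obtained a Lipschitz continuation criterion and two classes of global solutions, and posed general global well-posedness as an open problem. For metric kernels, $\tau=0$, unidirectional flocks are known to be globally regular for all $\al$ \cite{LS,LMTX,TX}. The singular solutions in the literature on strongly singular kernels \cite{Tan,AC} start from a density that vanishes somewhere.

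In this work we answer the question of \cite{LRS} in the negative for most of the flocking range.

\begin{theorem}\label{t:blowup}
Let $n\geq2$, $0<\al<2$, and $\tau>\min\{n\al,\,n+\al-1\}$. There exists $u_0\in C^\infty(\T^n)$ such that the solution to \eqref{e:main}--\eqref{e:kernel} with $\rho_0\equiv1$ has a finite lifespan $T$. Its density stays bounded away from zero, and $\|\rho(t)\|_\infty\to\infty$ as $t\to T$.
\end{theorem}

The theorem applies to the basic model $\tau=n$ for all $\al<1$, and to the kernel $h/d^{\,n+\al}$ for all $\al$. For $\al>1$ the singularity forms in spite of a diffusion that is subcritical for the Burgers equation \cite{KNS}. At small scales the alignment force acts as $-\rho^{1-\tau/n}(-\Delta)^{\al/2}u$, so the comparable one-dimensional system is the one with exponent $\tau/n$. That system is globally regular in the range $n+\al-1<\tau\leq n\al$, where blowup is therefore a multi-dimensional effect.

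To describe the singularity, fix $1\leq k\leq n$ and write $x=(x',x'')\in\T^k\times\T^{n-k}$. We call a solution \emph{$k$-dimensional} if it depends only on $x'$ and $t$, and $u=(u',0)$. For $k=n$ this is no restriction. If a unit mass is compressed to size $r$ in $k$ directions, its density is $r^{-k}$ and it aligns at the rate $r^{-\kappa_k}$, where
\begin{equation}\label{e:kappa}
\kappa_k=\al+k\Big(1-\frac\tau n\Big).
\end{equation}
The speed it loses on the way to $r=0$ is of order $\int_0r^{-\kappa_k}\dd r$, which is finite when $\kappa_k<1$. Since $\kappa_1<1$ means $\tau>n\al$, and $\kappa_n<1$ means $\tau>n+\al-1$, Theorem~\ref{t:blowup} is contained in the following statement.

\begin{theorem}\label{t:implosion}
Suppose $\kappa_k<1$. Let $q$ be a sufficiently large even integer, and let $\rho_0=\rho_0(x')$ be any smooth positive density. For every small enough $T>0$ there is a smooth $u_0$ such that the solution is $k$-dimensional, smooth on $[0,T)$, and satisfies
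\begin{equation}\label{e:profile}
\rho(x,t)\sim\Big(1-\frac tT+|x'-x_*(t)|^{\frac q{q+1}}\Big)^{-k},\qquad\|\n u(t)\|_\infty\sim\frac1{T-t},
\end{equation}
where $x_*$ is a particle trajectory. Moreover, $\|u(t)\|_{C^\beta}\to\infty$ as $t\to T$ for every $\beta>\frac1{q+1}$.
\end{theorem}

As $q$ is arbitrarily large, conservation of mass cannot be improved to a bound in any higher Lebesgue space, nor the maximum principle to a bound in any H\"older space. In terms of
\[
\mathfrak m(r,t)=\sup_{\xi\in\T^k}\int_{|x'-\xi|<r}\rho(x,t)\dd x,
\]
these solutions reach $\mathfrak m(r,t)\sim r^{k/(q+1)}$ as $t\to T$. Our last result shows that $\kappa_k<1$ is the sharp condition for such concentration, up to the endpoint.

\begin{theorem}\label{t:nonconc}
Suppose $\kappa_k\geq1$. Every smooth non-vacuous $k$-dimensional solution on $[0,T)$, $T\leq\infty$, satisfies for $0<r<1/2$
\[
\sup_{t<T}\mathfrak m(r,t)\leq
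\begin{cases}
C\,r^{(\kappa_k-1)/3},&\kappa_k>1,\\
C\,|\ln r|^{-1/3},&\kappa_k=1.
\end{cases}
\]
The constant depends only on the kernel, the total mass, $\|\rho_0\|_\infty$ and $\|u_0\|_\infty$.
\end{theorem}

We construct the solutions of Theorem~\ref{t:implosion} near a ballistic collapse that is flat to order $q$. The idea that enough flatness turns a force into a perturbation of pressureless motion comes from Guo, Had\v zi\'c and Jang \cite{GHJ} for collapsing stars, and from Oh and Pasqualotto \cite{OP} for perturbed Burgers equations; see also \cite{CGM}. As in \cite{OP}, finitely many unstable Taylor coefficients are removed by a topological argument. Viscosity is likewise dominated by inertia in the implosions of compressible fluids \cite{MRRS,CLZ}.

Three difficulties are specific to \eqref{e:kernel}. First, the singularity is felt by every pair of agents whose communication domain meets it, so we estimate derivatives at the scale of the collapsing core everywhere on the torus. Second, at that scale the diffusion need not be small away from the core. We compensate by a maximum principle in which a power of the density serves as the barrier. Third, the kernel loses a derivative of $\rho$. We recover it by integrating by parts over the communication domains and adding a fractional norm of the density to the energy. The resulting growth exponent does not depend on the number of derivatives, which lets us close the estimates by interpolation. Theorem~\ref{t:nonconc} is independent of this construction and follows from a Lyapunov functional on triples of agents.

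Our results do not decide global regularity for $\tau\leq\min\{n\al,n+\al-1\}$, in particular for $\tau=n$ and $1\leq\al<2$. We also make no claim that the implosion is stable.

\section{Preliminaries}

In this section we fix notation, recall the local theory, and estimate the kernel at a concentrated density.

\subsection{Notation}
Functions on the torus are viewed as periodic functions. We write
\[
y=x+z,\qquad\delta_zf=f(y)-f(x),\qquad D_t=\p_t+u\cdot\n,\qquad\sigma=\ln\rho.
\]
Double integrals are over $x\in\T^n$, $z\in\R^n$, and $P^*(x,y)=P(y,x)$. Tensors carry the Euclidean norm, and $A*B$ is a bilinear expression with constant coefficients. We set
\[
\|f\|^2=\int_{\T^n}|f|^2\rho\dd x,\qquad\av f=\frac1{d^n(x,y)}\int_{\Omega(x,y)}f\rho\dd\xi,\qquad K=\rho(x)\rho(y)\phi(x,y).
\]
Replacing $h$ by the indicator of $|z|\leq r_0$ in $\phi$ and $K$ defines $\bar\phi$ and $\bar K$.

A constant is \emph{basic} if it depends only on $n,k,\al,\tau,h,\Omega_0,q,\rho_0$. The symbols $C$, $\lesssim$, $\sim$, $O(\cdot)$ refer to basic constants. We will choose a large integer $N$, then a large number $M$, and finally a small $\e$. A subscript $N$ allows dependence on $N$, and a subscript $M$ allows dependence on both $N$ and $M$. No constant depends on $\e$ or on time.

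\subsection{Basic properties. Local theory}
Let
\[
\cC(f)(x)=p.v.\int\phi\,\rho(y)\,\delta_zf\dd z,\qquad\cD[f]=\iint K|\delta_zf|^2=-2\int\rho f\cdot\cC(f)\dd x.
\]
Smooth solutions conserve mass, and each component of $u$ obeys the maximum principle. We use the following result.

\begin{theorem}[\cite{RS}, {\cite[Theorems 1.1 and 2.1]{LRS}}]\label{t:lwp}
Let $m\geq m(\al,n)$, $u_0\in H^{m+1}$, and $0<\rho_0\in H^{m+\al}$. Then \eqref{e:main}--\eqref{e:kernel} has a unique local non-vacuous solution with $u\in C_wH^{m+1}\cap L^2H^{m+1+\al/2}$ and $\rho\in C_wH^{m+\al}$. If $\n u$ and $\n\rho$ are bounded on $\T^n\times[0,T)$, $T<\infty$, the solution extends past $T$.
\end{theorem}

The criterion does not involve $m$, so smooth data give solutions that are smooth throughout their lifespan. By uniqueness and the maximum principle, $k$-dimensional data give $k$-dimensional solutions.

\subsection{Exponents and scales}
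Until Section~\ref{s:nonconc} we assume $\kappa_k<1$. Put
\[
p=\frac\al2,\quad b=\min\{\al,1\},\quad3\theta=\min\{1-\kappa_k,\ 1-p,\ 1-\al+bp\}>0,
\]
\[
\gamma=\frac{kq}{q+1},\qquad s=\gamma\Big(\frac\tau n-1\Big).
\]
Since $s-\al\to-\kappa_k$ as $q\to\infty$, all large even $q$ satisfy
\begin{equation}\label{e:q}
q\geq10/\theta,\qquad\min\{s,bp\}-\al\geq-1+2\theta.
\end{equation}
Fix such a $q$. For $0\leq t<1$ define
\[
\la=1-t,\qquad\om=\la^{1/q},\qquad\ell=\tfrac12r_0\la\om,\qquad\nu=\ell^{-1+\theta}.
\]
Here $\ell$ will be the size of the core. By \eqref{e:q},
\begin{equation}\label{e:nu}
\nu\lesssim\om^9/\la.
\end{equation}
We normalize derivatives by
\[
\su_j=\la\ell^{j-1}\n^ju\quad(j\geq0),\qquad\sd_j=\ell^j\n^j\sigma\quad(j\geq1).
\]

\subsection{Derivatives of the kernel}
We have
\begin{equation}\label{e:dn}
d^n(x,y)=|z|^n\int_{\Omega_0}\rho(x+|z|O_z\zeta)\dd\zeta.
\end{equation}
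Differentiating in $x$ with $z$ fixed gives
\[
\ell\n_x\big(\phi\rho(y)\big)=\phi\rho(y)\Big(\sd_1(y)-\frac\tau n\av{\sd_1}\Big),\qquad\ell\n_x\av f=\av{\ell\n f}+\av{f\sd_1}-\av f\av{\sd_1}.
\]
By induction, $\ell^i\n_x^i(\phi\rho(y))=\phi\rho(y)P_i$, where
\begin{equation}\label{e:P}
P_i=\sd_i(y)-\frac\tau n\av{\sd_i}+\text{a linear combination of monomials }A_0(y)\av{A_1}\cdots\av{A_r}.
\end{equation}
Each $A$ is a product of components of $\sd_l$ with $1\leq l<i$, and in each monomial the orders add up to $i$. Consequently,
\begin{equation}\label{e:R}
\la\ell^{j-1}\n^j\cC(u)=\cC(\su_j)+\cR_j,\qquad\cR_j=\sum_{i=1}^jp.v.\int\phi\rho(y)\,P_i*\delta_z\su_{j-i}\dd z.
\end{equation}
For $i=j$ the product is exactly $P_j\otimes\delta_z\su_0$.

\subsection{Topological diffusion at a concentrated density}\label{s:kernel}
Suppose that at a given time, for some $x_*\in\T^k$,
\begin{equation}\label{e:conc}
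\rho\sim R^{-\gamma},\qquad R(x)=\ell+|x'-x_*|,\qquad|\sd_1|\lesssim1,
\end{equation}
where the distance is taken on the torus. Introduce the weights
\[
\Theta=\ell^p\rho^{p/\gamma}\sim(\ell/R)^p,\qquad U(x,z)=\min\Big\{1,\Theta(x)\frac{|z|}\ell\Big\},\qquad W=U\min\Big\{1,\frac{|z|}\ell\Big\}.
\]
Then $\ell\lesssim\Theta\lesssim1$ and $U^2\lesssim W$. On the ball $B(x,R(x)/2)$, both $\rho$ and $\Theta$ are comparable to their values at $x$. Since $p<1$, we have $U\sim1$ for $|z|\geq R(x)/2$. These facts have two consequences. First, for $A\geq1$,
\begin{equation}\label{e:diff}
|f|\leq A,\quad\ell|\n f|\leq\Theta\qquad\Longrightarrow\qquad|\delta_zf|\lesssim AU.
\end{equation}
Second, $U\sim\min\{1,\ell^{p-1}|z|(R(x)+|z|)^{-p}\}$, so $U$ and $W$ change by a bounded factor when $x$ is moved by $O(|z|)$.

Let $\pi_z$ be the sum of Lebesgue measure on $\Omega(0,z)$ and $\min\{|z|,\ell\}$ times surface measure on $\p\Omega(0,z)$. Define
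\[
\{f\}^2=\frac1{d^n(x,y)}\int(\rho|f|^2)(x+\eta)\dd\pi_z(\eta),\qquad\cG[f]=\iint_{|z|<\ell}\rho(x)^{1-\frac\tau n}\rho(y)\frac{|\delta_zf|^2}{|z|^{n+\al}}.
\]
Note that $\av{|f|}\leq\{f\}$ and $\cG[f]\sim\iint_{|z|<\ell}K|\delta_zf|^2\leq\cD[f]$.

\begin{lemma}\label{l:kernel}
Under \eqref{e:conc} we have $\{1\}\lesssim1$ and
\begin{gather}
\int\bar\phi\,\rho(y)W\dd z\lesssim\nu,\qquad\int_{|z|\geq R(x)/2}\bar\phi\,\rho(y)\dd z\lesssim\nu\,\Theta(x),\label{e:K1}\\
\iint\bar KW\big(|f(x)|^2+|f(y)|^2+\{f\}^2\big)\lesssim\nu\|f\|^2,\label{e:K2}\\
\iint_{|z|<\ell}K\,\{f-f(x)\}^2\lesssim\cG[f].\label{e:K3}
\end{gather}
\end{lemma}

\begin{proof}
Let $r=2^{-i}r_0$ and $r/2<|z|\leq r$. Since $R$ is $1$-Lipschitz and $\gamma<k$,
\begin{equation}\label{e:doubling}
d^n(x,y)\sim\int_{B(x,3r)}\rho\sim r^n(R(x)+r)^{-\gamma}.
\end{equation}
So the integral of $\bar\phi\rho(y)$ over this shell is $\lesssim\nu_r(x):=r^{-\al}(R(x)+r)^s$. Let $W_r(x)$ be the value of $W$ at $|z|=r$. By \eqref{e:q} and $\ell\leq R\lesssim1$,
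\[
\ell^{-\al}R^s\Theta^b\sim\ell^{bp-\al}R^{s-bp}\lesssim\ell^{-1+2\theta}.
\]
Therefore
\[
\nu_rW_r\lesssim
\begin{cases}
r^{-\al}R^s\Theta\,(r/\ell)^2\lesssim\ell^{-1+2\theta}(r/\ell)^{2-\al},&r\leq\ell,\\
r^{-\al}R^s(\Theta r/\ell)^b\lesssim\ell^{-1+2\theta},&\ell\leq r\leq R,
\end{cases}
\]
while $\nu_r\lesssim r^{s-\al}\lesssim r^{-1+2\theta}$ for $r\geq R/2$. The middle range contains $O(1+|\ln\ell|)$ shells, so
\begin{equation}\label{e:sum}
\sum_r\nu_rW_r\lesssim\nu,\qquad\sum_{r\geq R/2}\nu_r\lesssim\ell^{-1+2\theta}(\ell/R)^{1-2\theta}\lesssim\nu\Theta.
\end{equation}
This proves \eqref{e:K1} and the bound on the first term in \eqref{e:K2}. The second term follows by exchanging $x$ and $y$.

Because $\p\Omega_0$ is Lipschitz, $\pi_z(B)\lesssim|B|$ for every ball $B$ of radius $\min\{|z|,\ell\}$. On such balls $\rho$ varies by a bounded factor. Covering $\overline{\Omega(0,z)}$ by these balls with bounded overlap and using \eqref{e:doubling}, we obtain $\{1\}\lesssim1$ and also
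\[
\int_{|z|\leq r}\int\rho(\xi-\eta)\rho(\xi-\eta+z)\dd\pi_z(\eta)\dd z\lesssim\Big(\int_{B(\xi,3r)}\rho\Big)^2\lesssim r^{2n}(R(\xi)+r)^{-2\gamma}.
\]
In the third term of \eqref{e:K2} substitute $\xi=x+\eta$. On the shell, $\bar\phi\,d^{-n}\lesssim r^{-2n-\al}(R(\xi)+r)^{\gamma+\gamma\tau/n}$. Hence the shell contributes $\lesssim\int\nu_rW_r|f|^2\rho\dd\xi$, and \eqref{e:sum} applies.

For $|z|<\ell$ the measure $|z|^{-n}\pi_z$ is the image of a fixed finite measure $\pi$ on $\overline{\Omega_0}$ under $\zeta\mapsto|z|O_z\zeta$. Its average over the directions of $z$ is rotation invariant. Thus, for each $x$,
\[
\int_{|z|<\ell}\frac{\{f-f(x)\}^2}{|z|^{n+\al}}\dd z\lesssim\int\int_{|z|<\ell}\frac{|f(x+|\zeta|z)-f(x)|^2}{|z|^{n+\al}}\dd z\dd\pi(\zeta)\lesssim\int_{|z|<\ell}\frac{|\delta_zf|^2}{|z|^{n+\al}}\dd z,
\]
where we rescaled $z$ and used $|\zeta|\leq1$. Multiplying by $\rho(x)^{2-\tau/n}$ and integrating gives \eqref{e:K3}.
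\end{proof}

\begin{lemma}\label{l:point}
Assume \eqref{e:conc} and fix $x$. Suppose $|f|\leq1$ and $\ell|\n f|+\ell^2|\n^2f|\leq\Theta$ on $B(x,R(x)/2)$. Suppose also $|P(z)|\leq1$ and $|P(z)-P(0)|\leq|z|/\ell$ for $|z|<R(x)/2$. Then
\[
\Big|p.v.\int_{|z|<R(x)/2}\phi\,\rho(y)P(z)\,\delta_zf\dd z\Big|\lesssim\nu.
\]
\end{lemma}

\begin{proof}
For $|z|<\ell/2$ we have $\delta_zf=z\cdot\n f(x)+O(\Theta|z|^2/\ell^2)$ and, by \eqref{e:dn},
\[
\phi\,\rho(y)=|\Omega_0|^{-\frac\tau n}\rho(x)^{1-\frac\tau n}\frac{h(z)}{|z|^{n+\al}}\big(1+O(|z|/\ell)\big).
\]
So the integrand is an odd function of $z$ plus $O(\bar\phi\rho(y)W)$. For $\ell/2\leq|z|<R/2$ we have $|\delta_zf|\lesssim U\sim W$. Now apply \eqref{e:K1}.
\end{proof}

\section{Control of the alignment force}\label{s:force}

The pair $(\rho(x,t/\e),\e^{-1}u(x,t/\e))$ solves \eqref{e:main} if and only if
\begin{equation}\label{e:eps}
D_t\sigma=-\n\cdot u,\qquad D_tu=\e\,\cC(u).
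\end{equation}
We work with \eqref{e:eps} and aim for a singularity at $t=1$, which corresponds to $T=\e$.

Consider a smooth solution on $[0,t_1]$, $t_1<1$, with $\|u(0)\|_{C^{2N}}\lesssim_N1$. Assume that on this interval, for some curve $x_*(t)$,
\begin{gather}
\rho\sim R^{-\gamma},\qquad|u|\lesssim1,\label{e:H1}\\
\xi\cdot(\n u)\xi\geq-\frac{1+1/q}\la|\xi|^2\quad(\xi\in\R^n),\qquad\n\cdot u\leq C+\frac\theta{2\la},\label{e:H2}\\
|\su_{j+1}|\leq C^{(j)}(\Theta+\e^{1/4})\quad(0\leq j\leq N),\qquad|\sd_j|\leq C^{(j)}\quad(1\leq j\leq N).\label{e:H3}
\end{gather}
Here $C^{(j)}$ depends only on $j$ and basic constants. In particular $|\su_1|+|\sd_1|\lesssim1$, and Section~\ref{s:kernel} applies.

\begin{proposition}\label{p:force}
There is a basic constant $N_0$ such that, for $N\geq N_0$ and $\e\leq\e_0(N)$, these assumptions imply
\begin{equation}\label{e:force}
|\n^j\cC(u)|\lesssim_N\om\,\la^{-2}\ell^{1-j},\qquad1\leq j\leq N+1,
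\end{equation}
and $\|u\|_{H^{2N-2}}+\|\rho\|_{H^{2N-3}}\leq C_N\la^{-C_N}$ on $[0,t_1]$.
\end{proposition}

The proof occupies the rest of this section. By continuity in time, it suffices to prove the proposition under the additional hypothesis
\begin{equation}\label{e:decay}
|\su_j|\leq M\Theta,\qquad1\leq j\leq N+1,
\end{equation}
and to recover \eqref{e:decay} with $M/2$ in place of $M$, for some large $M=M(N)$. Note that \eqref{e:decay} holds strictly at $t=0$, where $\Theta\sim1$.

For a tensor with $j$ derivative indices let
\[
(ST)_{l_1\dots l_j}=\sum_{i=1}^j\sum_{l}\p_{l_i}u^l\,T_{l_1\dots l_{i-1}\,l\,l_{i+1}\dots l_j},\qquad\cM_j=S+\frac{j(1+1/q)}\la.
\]
By \eqref{e:H2}, $T\cdot\cM_jT\geq0$. Differentiating \eqref{e:eps} we find
\begin{align}
D_t\su_j+\cM_j\su_j&=\frac{\su_j}{q\la}+\frac1\la\sum_{i=2}^j\su_i*\su_{j+1-i}+\e\,\cC(\su_j)+\e\cR_j,\label{e:uj}\\
D_t\sd_j+\cM_j\sd_j&=-\frac1\la\tr\su_{j+1}+\frac1\la\sum_{i=2}^j\su_i*\sd_{j+1-i}.\label{e:sj}
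\end{align}
The product with $i=j$ in \eqref{e:uj} is a single contraction, bounded by $|\su_j||\su_1|$. Also $|\tr\su_{j+1}|\leq\sqrt n\,|\su_{j+1}|$.

We have $D_t\ln\Theta=-p(1+1/q)/\la-(p/\gamma)\n\cdot u$, with $p\leq1-3\theta$ and $p/\gamma\leq2$. By \eqref{e:H2}, for a suitable basic $C$ the function $\psi=e^{Ct}\Theta$ satisfies
\begin{equation}\label{e:barrier}
D_t\psi+\frac\psi\la\geq\frac\theta\la\psi.
\end{equation}
On the other hand, \eqref{e:sj}, \eqref{e:H3} and \eqref{e:decay} give $D_t|\sd_j|+|\sd_j|/\la\leq C_M\Theta/\la$ for $j\leq N$. Comparison along trajectories yields
\begin{equation}\label{e:sdecay}
|\sd_j|\lesssim_M\Theta,\qquad1\leq j\leq N.
\end{equation}
Call $\su_l$ and $\sd_l$ \emph{low} if $1\leq l\leq N-1$. By \eqref{e:diff},
\begin{equation}\label{e:low}
|F|\lesssim_M1,\quad|\delta_zF|\lesssim_MU\quad\text{if $F$ is low or $F=\su_N$};\qquad|\delta_z\su_0|\lesssim_M\om^{-1}U.
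\end{equation}

For $2\leq j\leq2N-2$ define
\[
E_j=\|\su_j\|^2+\|\sd_{j-1}\|^2+\e\la\,\cG[\sd_{j-1}],\qquad\cL_j=\frac1\la\sum_{2\leq i<j}E_i+\e\sum_{0\leq i<j}\cD[\su_i].
\]
From \eqref{e:low}, \eqref{e:K1} and \eqref{e:nu},
\begin{equation}\label{e:base}
E_j\lesssim_M1\quad(2\leq j\leq N),\qquad\cD[\su_j]\lesssim_M1/\la\quad(0\leq j\leq N).
\end{equation}
In the next two subsections we prove that for $N<j\leq2N-2$ and small $\e$,
\begin{equation}\label{e:energy}
\ddt E_j+\frac\e4\cD[\su_j]\leq\frac{C_*}\la E_j+C_M\cL_j.
\end{equation}
The essential point is that $C_*\geq1$ is a basic constant. Throughout we write $f=\su_j$ and $g=\sd_{j-1}$.

\subsection{Estimates on the velocity equation}
Test \eqref{e:uj} with $2\rho f$ and discard $\cM_j$. For $2\leq i\leq j-1$, one factor of $\su_i*\su_{j+1-i}$ is low and the other has order less than $j$. Hence
\begin{equation}\label{e:u1}
\ddt\|f\|^2+\e\cD[f]\leq\frac C\la\|f\|^2+C_M\cL_j+2\e\int\rho f\cdot\cR_j\dd x.
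\end{equation}
The last integral is a finite sum of terms
\[
I=\iint K\,(P*\delta_zv)\cdot f(x),\qquad v=\su_{j-i},
\]
where $P$ is one of the summands in \eqref{e:P}. Exchanging $x$ and $y$ shows that
\begin{equation}\label{e:sym}
|I|\lesssim_N\iint K|\delta_zv|\,\big(|P||\delta_zf|+|P-P^*||f(x)|\big).
\end{equation}
For $P=\av{\sd_j}$ the constant here is basic. We call $I$ \emph{subcritical} if for every $\eta>0$
\[
\e|I|\leq\eta\,\e\cD[f]+C_{M,\eta}\Big(\frac{\e^{1/2}}\la E_j+\cL_j\Big).
\]
Finite sums of subcritical terms are subcritical.

\subsubsection{Case of low factors only}
The averages $\av\cdot$ are symmetric in $x,y$. So \eqref{e:low} gives $|P|\lesssim_M1$ and $|P-P^*|\lesssim_MU$. By \eqref{e:sym} and \eqref{e:K2},
\[
|I|\lesssim_M\cD[v]^{1/2}\big(\cD[f]^{1/2}+\nu^{1/2}\|f\|\big).
\]
This is subcritical, since $\e\cD[v]\leq\cL_j$ and $\nu\lesssim1/\la$.

\subsubsection{Case of a factor $F=\sd_l$ with $N\leq l\leq j-1$}
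Since $j\leq2N-2$, all other factors of $P$ are low, and $|\delta_zv|\lesssim_M\om^{-1}U$. Put $\hat F=|F(x)|+|F(y)|+\{F\}$. Then $|P|\lesssim_M\hat F$ and $|P-P^*|\lesssim_M|\delta_zF|+U\hat F$, whence
\[
U|P-P^*|\lesssim_MU|\delta_zF|\mathbf 1_{|z|<\ell}+W\hat F.
\]
By \eqref{e:sym}, the Cauchy--Schwarz inequality and \eqref{e:K2},
\begin{equation}\label{e:mid}
|I|\lesssim_M\om^{-1}\Big(\nu^{1/2}\|F\|\cD[f]^{1/2}+\nu^{1/2}\cG[F]^{1/2}\|f\|+\nu\|F\|\|f\|\Big).
\end{equation}
We have $\om^{-2}\nu\lesssim1/\la$ and $\|F\|^2+\e\la\cG[F]\leq E_{l+1}$. Thus $I$ is subcritical.

\subsubsection{Case $P=\sd_j(y)$}
Here $v=\su_0$ and $P=\ell\n_z\delta_zg$. As in \cite{LRS}, we integrate by parts in $z$:
\[
I=-\iint(B*\delta_zg)\cdot f(x),\qquad B=\ell\n_y(K\delta_zv),\qquad|B*\delta_zg|\leq|B||\delta_zg|.
\]
The boundary term on $|z|=r$ acquires a factor $\delta_zf$ upon symmetrization. It is therefore of order $r^{2-\al}$ and vanishes as $r\to0$.

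The rotation $O_z$ can be chosen locally smooth and homogeneous of degree zero. So \eqref{e:dn} and $|\sd_1|\lesssim1$ give $|\n_yK|\lesssim\bar K(|z|^{-1}+\ell^{-1})$. We also have $|\delta_zv|\lesssim|z|/\ell$, and $\Theta(y)\lesssim U=W$ for $|z|\geq\ell$. It follows that
\[
|B|\lesssim K\quad(|z|<\ell),\qquad|B|\lesssim\bar K\big(|\delta_zv|+|\su_1(y)|\big)\lesssim_M\om^{-1}\bar KW\quad(|z|\geq\ell).
\]
Since $K\delta_zv$ is antisymmetric in $(x,y)$,
\[
|B-B^*|=\ell\,|(\n_x+\n_y)(K\delta_zv)|\lesssim K\big(|\delta_zv|+|\delta_z\su_1|\big)\lesssim_M\om^{-1}KU.
\]
We use \eqref{e:K2} directly for $|z|\geq\ell$, and symmetrize as in \eqref{e:sym} for $|z|<\ell$. The result is
\begin{equation}\label{e:top}
|I|\leq C\,\cG[g]^{1/2}\cD[f]^{1/2}+C_M\big(\text{right-hand side of \eqref{e:mid} with }F=g\big).
\end{equation}

\subsubsection{Case $P=\av{\sd_j}$}
Again $v=\su_0$, and now $P=P^*$. With $\mathbf n$ the outer normal to $\Omega=\Omega(x,y)$, the divergence theorem gives
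\[
d^n\av{\sd_j}=\ell\int_{\p\Omega}\rho\,\mathbf n\otimes(g-g(x))-\int_\Omega\rho\,\sd_1\otimes(g-g(x)).
\]
Since $\{1\}\lesssim1$, we get $|P|\lesssim\max\{1,\ell/|z|\}\,\{g-g(x)\}$. Hence
\[
|P||\delta_zv|\lesssim\{g-g(x)\}\quad(|z|<\ell),\qquad|P||\delta_zv|\lesssim_M\om^{-1}U\big(|g(x)|+\{g\}\big)\quad(|z|\geq\ell).
\]
By \eqref{e:sym}, \eqref{e:K3} and \eqref{e:K2}, the bound \eqref{e:top} holds in this case too.

Only these last two terms fail to be subcritical. For them we use
\[
C\e\,\cG[g]^{1/2}\cD[f]^{1/2}\leq\eta\,\e\cD[f]+\frac{C^2}{\eta\la}E_j
\]
with a small basic $\eta$. Taking $\e$ so small that $C_M\e^{1/2}\leq1$, we conclude from \eqref{e:u1} that
\begin{equation}\label{e:u2}
\ddt\|f\|^2+\frac\e2\cD[f]\leq\frac C\la E_j+C_M\cL_j.
\end{equation}

\subsection{Estimates on the density equation}
Equation \eqref{e:sj} reads
\[
D_tg=-\cM_{j-1}g+\frac1\la(Q-\tr f),\qquad Q=\sum_{i=2}^{j-1}\su_i*\sd_{j-i}.
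\]
Every product in $Q$ has a low factor. If $F_1$ is low, then \eqref{e:low} and \eqref{e:K2} give $\cG[F_1*F_2]\lesssim_M\cG[F_2]+\nu\|F_2\|^2$. Therefore $\la^{-1}\|Q\|^2+\e\cG[Q]\lesssim_M\cL_j$. Testing with $2\rho g$, we obtain
\begin{equation}\label{e:s1}
\ddt\|g\|^2\leq\frac C\la E_j+C_M\cL_j.
\end{equation}

To differentiate $\cG[g]$, let both $x$ and $y$ move with the flow. The measure $\rho(x)\rho(y)\dd x\dd y$ is preserved. The weight $\rho(x)^{-\tau/n}|z|^{-n-\al}$ has logarithmic derivative $O(1/\la)$. By \eqref{e:H2} the ratio $|z|/\ell$ does not decrease, so no pair enters the region $|z|<\ell$. Finally, since $\cM_{j-1}(y)\geq0$,
\[
-\delta_zg\cdot\delta_z(\cM_{j-1}g)\leq|\delta_zg|\,|(\delta_zS)g(x)|\lesssim_M\la^{-1}U|\delta_zg||g(x)|.
\]
Using \eqref{e:K2} and $\cG[\tr f]\lesssim\cD[f]$, we find for small $\e$
\[
\begin{split}
\ddt\big(\e\la\cG[g]\big)&\leq C\e\cG[g]+\e\cG[g]^{1/2}\Big(C\cD[f]^{1/2}+2\cG[Q]^{1/2}+C_M\nu^{1/2}\|g\|\Big)\\
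&\leq\frac\e4\cD[f]+\frac C\la E_j+C_M\cL_j.
\end{split}
\]
Adding \eqref{e:u2} and \eqref{e:s1} proves \eqref{e:energy}.

\subsection{Pointwise estimates}
We claim that
\begin{equation}\label{e:growth}
E_j(t)+\e\int_0^t\cD[\su_j]\dd t'\lesssim_M\la^{-C_*-1},\qquad2\leq j\leq2N-2.
\end{equation}
For $j\leq N$ this follows from \eqref{e:base}. If it holds below order $j$, then $\int_0^t\cL_j\lesssim_M\la^{-C_*-1}$. Integration by parts gives $\int_0^t\la^{C_*}\cL_j\lesssim_M\la^{-1}$. Multiplying \eqref{e:energy} by $\la^{C_*}$ and integrating now proves \eqref{e:growth} at order $j$. This yields the Sobolev bounds of the proposition.

Let $l=2N-3-n$. Recall that $\rho\gtrsim1$ and $\Theta\gtrsim\ell\gtrsim\la^2$. The Sobolev embedding on balls of radius $\ell$ gives
\[
|\su_l|+|\sd_l|\lesssim_M\ell^{-n/2}\la^{-(C_*+1)/2}\lesssim\la^{-(C_*+n+2)}\Theta.
\]
Set $N_0=n+3+3q(C_*+n+2)$. On each such ball, interpolate in the uniform norm between order $N$, where \eqref{e:decay} and \eqref{e:sdecay} hold, and order $l$. Three extra derivatives cost a factor $\la^{-3(C_*+n+2)/(l-N)}\leq\om^{-1}$. Hence
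\begin{equation}\label{e:extra}
|\su_j|+|\sd_j|\lesssim_M\om^{-1}\Theta,\qquad1\leq j\leq N+3.
\end{equation}

Let $1\leq i\leq j\leq N+1$. A product of $\sd_l$'s of total order at most $N+2$ has at most one factor of order above $N$. So $|P_i|\lesssim_M\om^{-1}$ for all $z$, and for $|z|<R(x)/2$
\[
|P_i|\lesssim_M\om^{-1}\Theta(x),\qquad\big|P_i-P_i|_{z=0}\big|\lesssim_M\om^{-1}\Theta(x)|z|/\ell.
\]
By \eqref{e:extra} and $|\su_0|\lesssim\om^{-1}$, each of $\om\su_0,\dots,\om\su_{N+1}$ satisfies the hypotheses on $f$ in Lemma~\ref{l:point}, up to a factor $C_M$. So does $\Theta/\Theta(x)$, by \eqref{e:sdecay}. We apply that lemma for $|z|<R/2$ and the second bound in \eqref{e:K1} for $|z|\geq R/2$. This gives
\begin{equation}\label{e:pointwise}
|\cC(\su_j)|\lesssim_M\om^{-1}\nu,\qquad|\cR_j|\lesssim_M\om^{-2}\nu\,\Theta,\qquad|\cC(\Theta)|\lesssim_M\nu\,\Theta.
\end{equation}
In view of \eqref{e:R} and \eqref{e:nu}, we have proved \eqref{e:force} with a constant $C_M$.

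It remains to improve \eqref{e:decay}. For $1\leq i,i'\leq N+1$, \eqref{e:H3} and \eqref{e:decay} give
\[
|\su_i||\su_{i'}|\lesssim_N(\Theta+\e^{1/4})|\su_{i'}|\lesssim_N(1+\e^{1/4}M)\Theta.
\]
Let $c_j=1+(j-1)(1+1/q)\geq1$. If $\e$ is small depending on $N$ and $M$, then \eqref{e:uj}, \eqref{e:barrier} and \eqref{e:pointwise} imply, for $1\leq j\leq N+1$,
\[
\Big|\Big(D_t+\frac{c_j}\la-\e\cC\Big)\su_j\Big|\leq\frac{C_N}\la\psi,\qquad\Big(D_t+\frac{c_j}\la-\e\cC\Big)\psi\geq\frac\theta{2\la}\psi.
\]
Choose $A=A(N)>2C_N/\theta$ so that $|\su_j|<A\psi$ at $t=0$. Let $F$ be a component of $\pm\su_j$. At a first zero of $F-A\psi$ we would have $D_t(F-A\psi)\geq0$ and $\cC(F-A\psi)\leq0$, contradicting the two inequalities above. Hence $|\su_j|\leq C_N'\Theta$, with $C_N'$ independent of $M$. Taking $M=2C_N'$ completes the proof of Proposition~\ref{p:force}. \qed

\section{Imploding solutions}

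We now prove Theorem~\ref{t:implosion}. Fix an integer $N\geq N_0$ with $2N-6\geq m(\al,n)$. Note that $N>q$. Particle labels are denoted by $a\in[-\pi,\pi]^k$.

\subsection{Ballistic collapse}
Let $\Gamma(a)=\varphi(|a|)a/|a|$, where $\varphi$ is smooth, $\varphi(r)=r^{q+1}$ near $0$, $\varphi(r)=r$ for $r\geq1$, and $\varphi'(r)>0$ for $r>0$. Since $q$ is even, $\Gamma$ is smooth. The matrix $\n\Gamma$ is symmetric with eigenvalues $\sim|a|^q$. We solve \eqref{e:eps} with density $\rho_0$ and initial velocity $(\Gamma(a)-a+v_0(a),0)$, where
\[
v_0(a)=\chi(a)\sum_{1\leq|\beta|\leq q+1}\frac{\bc_\beta}{\beta!}a^\beta,\qquad\bc_\beta\in\R^k,\quad|\bc|\leq\e^{1/2}.
\]
Here $\chi$ is a fixed cutoff supported in the unit ball and equal to $1$ near $0$. Write the flow map on $\T^k$ as
\[
X(a,t)=\la a+t\Gamma(a)+Y(a,t),\qquad w(a,t)=\la+|a|^q.
\]
The first two terms of $X$ describe free motion, which focuses at $a=0$, $t=1$. The remainder $Y$ is periodic and satisfies
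\begin{equation}\label{e:Y}
\ddot Y=\e\,\cC(u')\circ X,\qquad Y(\cdot,0)=0,\qquad\dot Y(\cdot,0)=v_0.
\end{equation}
We will propagate the bounds
\begin{equation}\label{e:boot}
|\n^jY|+\la|\n^j\dot Y|\leq\e^{1/4}\,w\,(w/\ell)^{j-1},\qquad1\leq j\leq N+1.
\end{equation}
For small $\e$ they hold strictly at $t=0$.

\begin{lemma}\label{l:euler}
For small $\e$, \eqref{e:boot} implies \eqref{e:H1}--\eqref{e:H3} with $x_*(t)=X(0,t)$.
\end{lemma}

\begin{proof}
The matrix $\bar A=\la I+t\n\Gamma$ is symmetric with eigenvalues $\sim w$. So $A=\n X=\bar A+\n Y$ satisfies $|A^{-1}|\lesssim1/w$, and $\rho\circ X=\rho_0/\det A\sim w^{-k}$. The point $\la a+t\Gamma(a)$ lies in $[-\pi,\pi]^k$ and has length $\sim|a|w$, while $|Y(a)-Y(0)|\leq\e^{1/4}|a|w$. Therefore
\[
R\circ X\sim\ell+|a|w\sim w^{1+1/q}.
\]
Together with the maximum principle, this proves \eqref{e:H1}.

Next,
\begin{equation}\label{e:gradu}
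(\n u')\circ X=\dot AA^{-1}=(\n\Gamma-I)\bar A^{-1}+O(\e^{1/4}/\la).
\end{equation}
The main term is symmetric. Its eigenvalues are $(\mu-1)/(\la+t\mu)$ with $0\leq\mu\lesssim1$, and these lie in $[-1/\la,C]$. This proves \eqref{e:H2}.

In the rest of the proof constants may depend on $j$, but not on $N$. Since $w^{1+1/q}\gtrsim\ell$ and $w\lesssim1$, we have $|\n^{j+1}\Gamma|\lesssim w^{1-j/q}\lesssim w(w/\ell)^j$. Hence, for $0\leq j\leq N$,
\[
|\n^jA|\lesssim w(w/\ell)^j,\qquad|\n^jA^{-1}|\lesssim w^{-1}(w/\ell)^j,\qquad|\n^j\dot A|\lesssim\Big(1+\e^{1/4}\frac w\la\Big)(w/\ell)^j.
\]
Apply $\n_{x'}=A^{-\top}\n_a$ repeatedly to $\dot AA^{-1}$ and to $\ln\rho_0-\ln\det A$. Each application costs a factor $1/\ell$, so
\[
|\su_{j+1}|\lesssim\la/w+\e^{1/4}\quad(0\leq j\leq N),\qquad|\sd_j|\lesssim1\quad(1\leq j\leq N).
\]
Finally, $\la/w\sim(\ell/R)^{q/(q+1)}\lesssim\Theta$ because $p\leq q/(q+1)$. This proves \eqref{e:H3}.
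\end{proof}

\subsection{Estimates on the flow map}
Let $Z=Y+\la\dot Y$. By \eqref{e:Y},
\begin{equation}\label{e:Z}
\dot Z=\e\la\,\cC(u')\circ X,\qquad Z(\cdot,0)=v_0,\qquad Y(t)=\la\int_0^t\frac{Z(t')}{(1-t')^2}\dd t'.
\end{equation}
The unstable quantities are the normalized Taylor coefficients
\[
\bJ(t)=\Big(\la^{-e_{|\beta|}}\,\p^\beta Z(0,t)\Big)_{1\leq|\beta|\leq q+1},\qquad e_j=\frac{q+\frac32-j}q.
\]
Observe that $\bJ(0)=\bc$, that $e_j\geq\frac1{2q}$ for $j\leq q+1$, and that $e_j\leq-\frac1{2q}$ for $j\geq q+2$.

\begin{lemma}\label{l:trap}
Let $\e$ be small. Suppose that \eqref{e:boot} and $|\bJ|\leq\e^{1/2}$ hold on $[0,t_1]$. Then \eqref{e:boot} holds there with an extra factor $\frac12$ on the right. If in addition $|\bJ(t_1)|=\e^{1/2}$, then $\ddt|\bJ|^2>0$ at $t_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:euler}, Proposition~\ref{p:force} applies. Since $|\n^iX|\lesssim_N\ell(w/\ell)^i$ for $1\leq i\leq N+1$, the Fa\`a di Bruno formula and \eqref{e:force} give, for small $\e$,
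\begin{equation}\label{e:Zdot}
|\n^j\dot Z|\leq\e^{3/4}\la^{\frac1{2q}-1}\,w\,(w/\ell)^{j-1},\qquad1\leq j\leq N+1.
\end{equation}
In the core $|a|^q\leq\la$, the right-hand side is $\sim_N\e^{3/4}\la^{e_j-1}$. In particular,
\[
\frac\la2\,\ddt|\bJ|^2\geq\frac1{2q}|\bJ|^2-C\e^{3/4}|\bJ|,
\]
which proves the second assertion. For the first, we show that
\begin{equation}\label{e:Zbound}
|\n^jZ|\lesssim_N\e^{1/2}\,w^{1+\frac1{2q}}(w/\ell)^{j-1},\qquad1\leq j\leq N+1.
\end{equation}

Suppose $|a|^q\leq\la$, so that \eqref{e:Zbound} reads $|\n^jZ|\lesssim_N\e^{1/2}\la^{e_j}$. The label $a$ was in the core at all earlier times. For $j\geq q+2$ we have $e_j<0$, and it suffices to integrate \eqref{e:Zdot}. For $j\leq q+1$ we use Taylor's formula, the bound on $\bJ$, and $|a|\leq\la^{1/q}$:
\[
|\n^jZ(a,t)|\lesssim_N\e^{1/2}\sum_{i=j}^{q+2}|a|^{i-j}\la^{e_i}\lesssim\e^{1/2}\la^{e_j}.
\]

Suppose $|a|^q>\la$, and let $t_a=\max\{0,1-|a|^q\}$. At time $t_a$, \eqref{e:Zbound} holds by the previous case or by the initial condition. On $[t_a,t]$ the weight $w$ changes by at most a factor of $2$, $\ell$ decreases, and $\la\leq w$. Integrating \eqref{e:Zdot} over this interval gives \eqref{e:Zbound}.

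Now $w/\ell$ increases in time, and
\[
\la\int_0^t\frac{w(a,t')^{1+\frac1{2q}}}{(1-t')^2}\dd t'\lesssim\la+|a|^{q+\frac12}\lesssim w.
\]
So \eqref{e:Z} and \eqref{e:Zbound} give $|\n^jY|\lesssim_N\e^{1/2}w(w/\ell)^{j-1}$. The same bound holds for $\la\dot Y=Z-Y$. For small $\e$ this improves \eqref{e:boot}.
\end{proof}

\subsection{Selection of the initial velocity}
Fix a small $\e$. Let $t^*(\bc)$ be the first time $t<1$ within the lifespan at which $|\bJ|=\e^{1/2}$, and put $t^*(\bc)=1$ if there is none. By Lemmas~\ref{l:euler} and \ref{l:trap} and the continuation criterion, the solution exists and satisfies \eqref{e:boot} on $[0,t^*]\cap[0,1)$. If $t^*<1$, it continues past $t^*$, and $|\bJ|>\e^{1/2}$ immediately afterwards.

Suppose that $t^*(\bc)<1$ for all $|\bc|\leq\e^{1/2}$. The map $\bc\mapsto\bJ(t^*(\bc);\bc)$ sends this ball to its boundary and fixes the boundary. We show that it is continuous, which contradicts Brouwer's theorem.

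Let $\bc_i\to\bc$, and pass to any subsequence along which $t^*(\bc_i)\to\bar t\in[0,1]$. On compact subintervals of $[0,\bar t)$ the solutions are uniformly non-vacuous and, by Proposition~\ref{p:force}, uniformly bounded in $H^{2N-3}$. The equations bound their time derivatives. By compactness and the uniqueness in Theorem~\ref{t:lwp}, they converge there in $C_tH^{2N-4}$ to the solution with parameter $\bc$. Hence $|\bJ(t;\bc)|\leq\e^{1/2}$ for $t<\bar t$, which forces $\bar t\leq t^*(\bc)<1$. By \eqref{e:Zdot}, the functions $\bJ(\cdot\,;\bc_i)$ are then uniformly Lipschitz on $[0,t^*(\bc_i)]$. Thus $\bJ(t^*(\bc_i);\bc_i)\to\bJ(\bar t;\bc)$. The limit has length $\e^{1/2}$, so $\bar t=t^*(\bc)$. This proves continuity.

Therefore $t^*(\bc)=1$ for some $\bc$, and the corresponding solution satisfies \eqref{e:H1}--\eqref{e:H3} on $[0,1)$. At $a=0$, \eqref{e:gradu} gives $\p_1u^1\leq-1/(2\la)$, so $\|\n u\|_\infty\sim1/\la$. Since $|\n^2u|\lesssim1/(\la\ell)$, the velocity varies by $\gtrsim\ell/\la\sim\ell^{1/(q+1)}$ over a distance $\sim\ell$. Hence its $C^\beta$ norm blows up for $\beta>1/(q+1)$. Finally, $R^{q/(q+1)}\sim\la+|x'-x_*|^{q/(q+1)}$. Returning to the original time variable, we obtain \eqref{e:profile} with $T=\e$. This proves Theorems~\ref{t:implosion} and \ref{t:blowup}. \qed

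\section{Non-concentration}\label{s:nonconc}

We turn to Theorem~\ref{t:nonconc}. The two-point collision functional of \cite{CCMP,DS} is controlled by the kinetic energy, and requires a kernel of singularity at least $2$. To reach the exponent $1$ we replace the energy by the mean absolute difference of velocities, whose dissipation is linear in $u$. Its decay is a continuous form of the monotonicity of ordered sums in consensus dynamics \cite{HT}. Pairing a velocity functional with a primitive of the kernel goes back to Ha and Liu \cite{HL}.

\begin{proof}[Proof of Theorem~\ref{t:nonconc}]
Constants here depend only on the quantities listed in the theorem. We view the solution of \eqref{e:main} as a flow on $\T^k$ with measure $\mathrm{d}\mu=\rho\dd x'$ and symmetric kernel $\Phi(x',y')=\int\phi\dd z''$. Conservation of mass gives $d^n\lesssim|z|^{n-k}$, so $\phi\gtrsim|z|^{-n-\al+k\tau/n}$ for $|z|\leq r_0/2$. Integrating over $|z''|<|z'|$ we find
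\begin{equation}\label{e:Phi}
\Phi(x',y')\gtrsim|x'-y'|^{-\kappa_k},\qquad|x'-y'|\leq r_1:=r_0/4.
\end{equation}

For points $x_1,x_2,x_3\in\T^k$ and a component $f$ of $u$, write $f_i=f(x_i)$ and $\mathrm{d}\mu_i=\mathrm{d}\mu(x_i)$. Let
\[
\osc f=\max_if_i-\min_if_i,\qquad\Pi=|x_1-x_2|+|x_2-x_3|+|x_3-x_1|,
\]
and define
\[
\cV(t)=\sum_f\iint|f_1-f_2|\dd\mu_1\dd\mu_2.
\]
This function is locally Lipschitz in time. Differentiating along the flow and symmetrizing, we obtain for almost every $t$
\[
\ddt\cV=2\sum_f\iint\sgn(f_1-f_3)\,\cC(f)(x_1)\dd\mu_1\dd\mu_3=-\sum_f\iiint\Phi(x_1,x_2)H_{123}\dd\mu_1\dd\mu_2\dd\mu_3,
\]
where
\[
H_{123}=(f_1-f_2)\big(\sgn(f_1-f_3)-\sgn(f_2-f_3)\big)\geq0.
\]
To justify the symmetrization, perform it with $\phi$ restricted to $|z|>\eta$. As $\eta\to0$, the truncations of $\cC(f)$ converge uniformly and the right-hand side converges monotonically.

Ordering the three values shows that $H_{123}+H_{231}+H_{312}=2\osc f$, also when some of them coincide. By \eqref{e:Phi}, all three kernels $\Phi(x_i,x_j)$ are $\gtrsim\Pi^{-\kappa_k}$ when $\Pi\leq r_1$. Averaging over cyclic permutations gives
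\begin{equation}\label{e:V}
-\ddt\cV\gtrsim\sum_f\iiint_{\Pi\leq r_1}\Pi^{-\kappa_k}\osc f\dd\mu_1\dd\mu_2\dd\mu_3.
\end{equation}

For $r<r_1/12$ let
\[
\Psi_r(t)=\iiint_{\Pi\leq r_1}\Big(\int_{\max\{\Pi,6r\}}^{r_1}\varrho^{-\kappa_k}\dd\varrho\Big)\dd\mu_1\dd\mu_2\dd\mu_3.
\]
Along the flow, $|\dot\Pi|\leq2\sum_f\osc f$. So \eqref{e:V} shows that $\Psi_r+C\cV$ is non-increasing, for some $C$ independent of $r$. Initially, since $\kappa_k<k+2\leq2k+1$,
\[
\Psi_r(0)\lesssim\|\rho_0\|_\infty^3\int_0^{r_1}\varrho^{2k-\kappa_k}\dd\varrho<\infty.
\]
Any three points of a ball of radius $r$ have $\Pi\leq6r$. We conclude that for all $t<T$,
\[
\mathfrak m(r,t)^3\int_{6r}^{r_1}\varrho^{-\kappa_k}\dd\varrho\lesssim\Psi_r(t)\leq\Psi_r(0)+C\cV(0)\lesssim1.
\]
This proves the theorem for $r<r_1/12$. For larger $r$ it follows from conservation of mass.
\end{proof}

\end{document}
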